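\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sumtheorem}{Theorem}
\renewcommand{\thesumtheorem}{\Alph{sumtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nH}{\mathbb H}
\newcommand{\nC}{\mathbb C}
\newcommand{\nR}{\mathbb R}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diam}{diam}

\title{Convergence of the slit and zipper algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two convergence questions for the algorithms of K\"uhnau and Marshall, which build conformal maps by composing elementary slit maps: whether they recover a Jordan curve from points on it, and whether they recover a slit from pairs of its welding. Marshall and Rohde answered the first question for the geodesic variant and left the slit and zipper variants open. We prove that the slit algorithm converges on every $C^1$ curve, however the points are spaced. We also prove that both variants converge for locally evenly spaced points on sufficiently flat quasicircles, a class containing all loops of finite Loewner energy. For the second question, a modified algorithm was known to converge for drivers of class $C^{3/2+\epsilon}$. We show that the original straight-slit algorithm converges uniformly for every slit with a H\"older Riemann map, provided that the welding is absolutely continuous or the partition is locally evenly spaced. The latter case covers all quasislits and SLE$_\kappa$ for $\kappa<4$.
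\end{abstract}
\subjclass[2020]{30C30, 30C62, 65E10}
\maketitle

\section{Introduction and main results}

\subsection{Straight slits and two convergence questions}
Fix real numbers $x<\xi<y$, and put $X=\xi-x$, $Y=y-\xi$ and $S=X+Y$. The function
\begin{equation}\label{Eq:Slit}
 z\mapsto (z-y)^{Y/S}(z-x)^{X/S}
\end{equation}
maps the upper half plane $\nH$ conformally onto $\nH$ minus a straight segment. It sends $\xi$ to the tip and folds $[x,\xi]$ and $[\xi,y]$ onto the two sides. In the early 1980s K\"uhnau and Marshall found that long compositions of such maps give a fast way to compute conformal maps \cite{Kuhnau,MR}.

The method runs in two directions. Going down, one is given points on a curve and pulls them to the real line in turn. The \emph{slit algorithm} does this with straight segments. The \emph{geodesic algorithm} uses circular arcs orthogonal to $\nR$, and the \emph{zipper algorithm} uses general circular arcs, taking two points at a time. Going up, one is given pairs of real points and welds them in turn with \eqref{Eq:Slit}. This second use is how Marshall discovered the slit algorithm \cite[\S1]{MR}. We consider the two resulting questions.
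\begin{enumerate}[$(i)$]
\item As the data points fill out a Jordan curve, do the slit and zipper algorithms converge to its conformal maps?
\item As the pairs fill out the welding of a slit, do the compositions of the maps \eqref{Eq:Slit} converge to the conformal map of that slit?
\end{enumerate}

\subsection{Answering question $(i)$: mapping from points}
Marshall and Rohde \cite{MR} proved convergence of the geodesic algorithm for the contact points of disc chains, for $C^1$ curves, and for evenly spaced points on $K$-quasicircles with $K$ near $1$. They deferred the slit and zipper variants to a later paper. To our knowledge no convergence proof for either has appeared, even for smooth curves.

The \emph{mesh} of data $z_0,\dots,z_n$, listed in order on a Jordan curve $\Gamma$, is the largest diameter of the arcs into which they cut $\Gamma$. The data are \emph{$M$-even} if any two cyclically consecutive distances $|z_{j+1}-z_j|$ differ by a factor of at most $M$. We call $\Gamma$ \emph{$K$-flat} if it is the image of the unit circle under a quasiconformal map of the sphere which is $K$-quasiconformal near the circle.

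\begin{sumtheorem}[Theorem \ref{Thm:Mapping}]\label{Sum:A}
Let $\Gamma\subset\nC$ be a Jordan curve, and fix the first data point $z_0\in\Gamma$.
\begin{enumerate}[$(i)$]
\item If $\Gamma$ is $C^1$, the slit algorithm converges as the mesh tends to zero, with no condition on the spacing.
\item For every $M$ there is $K>1$ such that, if $\Gamma$ is $K$-flat, both the slit and the zipper algorithms converge for $M$-even data as the mesh tends to zero.
\end{enumerate}
\end{sumtheorem}

Convergence means that every step is eventually defined and that the computed curves converge uniformly. The Riemann maps then converge uniformly on the closed disk (see \S\ref{Sec:Algorithms}). Part $(ii)$ includes the $K$-quasicircles, some of which have dimension greater than one. Asymptotically conformal curves are $K$-flat for every $K>1$ \cite[Thm.~11.1]{Pom}. So part $(ii)$ applies, for every $M$, to all $C^1$ curves and to all loops of finite Loewner energy \cite{TT,WangEquiv}.

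\subsection{Answering question $(ii)$: mapping from a welding}
Mesikepp \cite{Thesis} proved that a variant of the welding algorithm converges when the slit has a driving function of class $C^{3/2+\epsilon}$. Margarint and Mesikepp \cite{MM} approximated slits of finite Loewner energy by curves that minimize the energy subject to all the given pairs at once, which is a different procedure. We treat the original algorithm, and for much rougher slits.

A \emph{H\"older slit} is one whose conformal map is H\"older continuous on bounded subsets of $\overline\nH$. A partition of an interval is \emph{$M$-even} if the lengths of adjacent cells differ by a factor of at most $M$.

\begin{sumtheorem}[Theorem \ref{Thm:Welding}]\label{Sum:B}
Let $\gamma$ be a H\"older slit with conformal map $F$ and welding $\varphi$. As the mesh of the partition tends to zero, the maps computed with straight slits converge to $F$ uniformly on $\overline\nH$ in each of the following cases.
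\begin{enumerate}[$(i)$]
\item $\varphi$ or $\varphi^{-1}$ is absolutely continuous, and the partitions are arbitrary.
\item The partitions are $M$-even for some $M$, with no further condition on $\varphi$.
\end{enumerate}
\end{sumtheorem}

By the F.~and M.~Riesz theorem, case $(i)$ contains all rectifiable H\"older slits. In particular it contains all slits of finite Loewner energy \cite{FS,WangReverse}. Case $(ii)$ contains all quasislits, whose weldings may be singular. It also contains, almost surely, SLE$_\kappa$ stopped at a fixed time for $\kappa<4$ \cite[Thm.~5.2]{RS}.

\subsection{Methods}
Our arguments have parallels in Mesikepp's deterministic treatment of one-point problems for the Loewner flow \cite{Mes}. There, scale invariance reduces reaching a point to the study of one angle, and welding a pair to the study of one ratio. An unbalanced angle or ratio costs energy, so a finite energy budget forces balance \cite[Lemmas 3.2 and 4.2]{Mes}.

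Each step of our algorithms is a problem of this kind. Indeed, \eqref{Eq:Slit} is the time-$XY/4$ map of upwards SLE$_0(-2,-2)$ with force points $x$ and $y$ \cite[Lemma 6.1]{Mes}. We follow the angle and the ratio from step to step, taking the use of the ratio from \cite{Mes}. Energy cannot serve as the budget, because the computed curves have corners, and the ratio really can be unbalanced at a corner \cite[Example 4.3]{Mes}.

For question $(i)$ we show that a step contracts the angular error (Lemma \ref{Lemma:Step}). The induction built on this is modeled on the diamond chains of \cite[\S3]{MR}. For question $(ii)$ we use Loewner time as the budget. Unbalanced steps stretch the cells still to be welded, stretched cells take a long time to weld, and so very unbalanced steps are rare (Lemma \ref{Lemma:Rare}).

This gives far less than uniform quasisymmetry, so we need a stability theorem with weak hypotheses (Theorem \ref{Thm:Stability}). Its proof passes through a welding identity that holds only almost everywhere, in the spirit of \cite{Hamilton,Bishop}. It then adapts the removability argument of Jones and Smirnov \cite{JS}.

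\subsection{Outline of the paper}
We define the algorithms and collect background in \S\ref{Sec:Background}. Theorem \ref{Sum:A} is proved in \S\ref{Sec:Mapping}, the stability theorem in \S\ref{Sec:Stability}, and Theorem \ref{Sum:B} in \S\ref{Sec:Welding}. Section \ref{Sec:Mapping} is independent of the last two.

\section{Background and notation}\label{Sec:Background}

\subsection{The mapping algorithms}\label{Sec:Algorithms}
We describe the algorithms of \cite[\S1]{MR} through the curves they produce. Both grow a Jordan arc from $z_0$. Suppose that the arc $\sigma$ built so far ends at $z_j$. Let $G$ map the right half plane $W$ conformally onto $\hat\nC\setminus\sigma$, with $G(0)=z_j$ and $G(\infty)=z_0$.

The \emph{slit algorithm} starts with the segment $[z_0,z_1]$. At each step it appends the $G$-image of the segment from $0$ to $G^{-1}(z_{j+1})$. On reaching $z_n$ it closes the curve with $G((0,\infty))$.

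The \emph{zipper algorithm} takes $n$ odd and starts with the circular arc from $z_0$ through $z_1$ to $z_2$. At each step it appends the $G$-image of the circular arc from $0$ through $G^{-1}(z_{j+1})$ to $G^{-1}(z_{j+2})$. Here $z_{n+1}=z_0$, so the last of these circular arcs is a ray.

A step is \emph{defined} if its new data points lie off $\sigma$ and its arc stays in $W$ apart from endpoints at $0$ and $\infty$. If all steps are defined, the result is a Jordan curve through the data, and the elementary maps compose to give its conformal maps. We say the algorithm \emph{converges} if all steps are defined for small mesh and the largest diameter of the appended arcs tends to zero. The computed curves then have parametrizations converging uniformly to one of $\Gamma$. By Rad\'o's theorem \cite[Thm.~2.11]{Pom}, the normalized Riemann maps converge uniformly on $\overline{\mathbb D}$.

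\subsection{Slits and the welding algorithm}\label{Sec:Slits}
A \emph{slit} is a Jordan arc $\gamma$ with one endpoint, its base, on $\nR$ and all other points in $\nH$. Its \emph{slit map} is the conformal map $f:\nH\to\nH\setminus\gamma$ with $f(z)=z+O(1/z)$ at infinity. It extends continuously to $\overline\nH$, and $f^{-1}(\gamma)$ is an interval $[x_*,y_*]$. We translate so that $f(0)$ is the tip. The \emph{welding} is the decreasing homeomorphism $\varphi:[x_*,0]\to[0,y_*]$ with $f\circ\varphi=f$.

By reflection $f$ is univalent on $\nC\setminus[x_*,y_*]$, and if $y_*-x_*\le1$ then
\begin{equation}\label{Eq:Herglotz}
 f(z)=z+\frac1\pi\int_{x_*}^{y_*}\frac{\Imag f(t)}{t-z}\,dt,\qquad |f(z)-z|\le1.
\end{equation}
The bound holds because the omitted set lies within distance $1/2$ of the midpoint of $[x_*,y_*]$. The integral formula shows that on $\nR\setminus[x_*,y_*]$,
\begin{equation}\label{Eq:Convex}
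 f'\ge1,\quad\text{and $f'$ increases as one approaches $[x_*,y_*]$ from either side.}
\end{equation}
It also shows that $f(x)\ge x$ for $x\le x_*$ and $f(y)\le y$ for $y\ge y_*$.

Now fix a slit with slit map $F$ and welding $\varphi$, scaled so that $y_*-x_*=1$. Given a partition $0=x_0>x_1>\dots>x_N=x_*$, put $y_j=\varphi(x_j)$ and
\[
 I_j=[x_j,x_{j-1}],\quad J_j=[y_{j-1},y_j],\quad a_j=|I_j|,\quad b_j=|J_j|.
\]
The \emph{welding algorithm} starts from $f_0=\mathrm{id}$. To obtain $f_j$, follow $f_{j-1}$ by \eqref{Eq:Slit} with
\[
 x=f_{j-1}(x_j),\qquad \xi=f_{j-1}(x_{j-1})=f_{j-1}(y_{j-1}),\qquad y=f_{j-1}(y_j),
\]
and add the real constant that restores the normalization at infinity. The output $f_N$ is a slit map whose welding agrees with $\varphi$ at every $x_j$.

We write $X_j,Y_j,S_j$ for the parameters of step $j$, and define its \emph{ratio} by
\[
 r_j=\frac{S_j}{\min(X_j,Y_j)}\ge2 .
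\]
Step $j$ adds $X_jY_j/2$ to the half-plane capacity, whose final value is $\frac1\pi\int\Imag f_N\le\frac1\pi$. Together with the facts above this gives
\begin{equation}\label{Eq:Budget}
 X_j\ge a_j,\qquad Y_j\ge b_j,\qquad S_j\le1,\qquad \sum_jX_jY_j\le1 .
\end{equation}

\subsection{Harmonic measure and H\"older slits}\label{Sec:Quoted}
We use two consequences of Beurling's projection theorem \cite[Ch.~III]{GM}. First, if a Jordan arc $\sigma$ joins $0$ to $\infty$, then the harmonic measure in $\nC\setminus\sigma$ of $\sigma\cap\{|w|>R\}$, seen from $z$, is at most $C(|z|/R)^{1/2}$. Hence
\begin{equation}\label{Eq:Beurling}
 \int_\sigma|w|^{1/4}\,d\omega_z(w)\le C|z|^{1/4}.
\end{equation}
Second, a slit map $F$ satisfies $|J|\le C(\diam F(J))^{1/2}$ for intervals $J\subset[x_*,y_*]$. Since $F(I)=F(\varphi(I))$, both $\varphi$ and $\varphi^{-1}$ are H\"older continuous when the slit is H\"older. In that case $\log(1/a_j)\asymp\log(1/b_j)$ for fine partitions.

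If a conformal map of the disk is H\"older continuous, then the boundary of its image has upper Minkowski dimension less than $2$ \cite[Thm.~C.2]{JM}. After a M\"obius change of variables, this applies to H\"older slits. In particular they have zero area.

\section{The slit and zipper algorithms for conformal mapping}\label{Sec:Mapping}

Throughout this section we use the coordinate $1/(z-z_0)$, so that the first data point is $\infty$. We begin with a single step, and then iterate it.

\begin{lemma}[Contraction of the angle]\label{Lemma:Step}
For every $M\ge1$ there are $A\ge1$ and $\eta_0>0$ with the following property. Let $0<\eta\le\eta_0$, and let $\sigma$ be a Jordan arc from $\infty$ to $0$. Suppose that $\arg(-z)$ has a bounded continuous branch $b$ on $\sigma\setminus\{0,\infty\}$ with
\begin{equation}\label{Eq:Cone}
 |b(z)|\le\eta+10\eta^2(1+|z|^{1/4}).
\end{equation}
Then the slit step from $0$ to $1$ is defined. So is the zipper step from $0$ through $m$ to $1$, whenever $|m|\ge1/M$, $|\arg m|\le\eta^2$ and $|\arg(1-m)|\le\eta^2$. In both cases the new arc lies in the kite
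\begin{equation}\label{Eq:Kite}
 \{x+iy:\ |y|\le A\eta x,\ \ |y|\le\eta(1-x)\}.
\end{equation}
\end{lemma}

\begin{proof}
All constants depend only on $M$. Let $\Phi(U)=G(1/U)$, so that $\Phi:W\to\nC\setminus\sigma$ sends $0$ to $\infty$ and $\infty$ to $0$. Scale it so that $|\Phi(1)|=1$, and write
\[
 \Phi(U)=U^{-2}e^{h(U)},\qquad v=\Imag h .
\]
One branch of $\arg z$ on $\nC\setminus\sigma$ has boundary values $b\pm\pi$ on the two sides of $\sigma$. It is bounded, since every circle about $0$ meets $\sigma$. With this branch, $v$ is the Poisson integral of $b(\Phi(i\tau))$.

Let $\Sigma=\{|U|\ge\frac12,\ |\arg U|\le\frac\pi3\}$. By \eqref{Eq:Beurling} and \eqref{Eq:Cone}, both $|v|$ and $|Uh'|$ are at most $C\eta+C\eta^2|\Phi|^{1/4}$ on $\Sigma$. Start at $U=1$, and move along the unit circle and then radially. As long as $|\Phi|\le20$, we have $|Uh'|\le C\eta$, and this keeps $|\Phi|\le5/|U|\le10$ when $\eta$ is small. Therefore
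\begin{equation}\label{Eq:Sector}
 |v|\le C\eta,\qquad |Uh'|\le C\eta,\qquad |\Phi|\le5/|U|\qquad\text{on }\Sigma .
\end{equation}
In particular $h$ and its first few derivatives are $O(\eta)$ on each compact subset of the interior of $\Sigma$.

Put $H=\Phi^{-1/2}=Ue^{-h/2}$, and write $H[U,U']$ for its divided difference. For $t\ge0$ define
\[
 k_t(\tau)=\frac{(t+1)\tau^2}{\pi(t^2+\tau^2)(1+\tau^2)},\qquad D(t)=\int_\nR k_t(\tau)\,b(\Phi(i\tau))\,d\tau .
\]
The Poisson formula gives $D(0)=v(1)$, and $D(t)=(tv(t)-v(1))/(t-1)$ for $t>1$. Each $k_t$ is a probability density. For $t\ge1$ in a bounded range, $U=t+O(\eta)$ and $U'=1+O(\eta)$, expanding the exponential gives
\begin{equation}\label{Eq:Divided}
 H[U,U']=1+O(\eta),\qquad \arg H[U,U']=-\tfrac12D(t)+O(\eta^2).
\end{equation}

By Rouch\'e's theorem there is $U_2=1+O(\eta)$ with $H(U_2)=1$. In the variable $U$, circles through the tip become lines, so the new arc is the $\Phi$-image of a ray
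\[
 U(t)=U_2+(t-1)e^{i\alpha},\qquad t\ge1 .
\]
For the slit step, $\alpha=\arg U_2=v(U_2)/2$, and we set $t_1=0$. For the zipper step, set $t_1=|m|^{-1/2}\in(1,M]$. There is $U_1=t_1+O(\eta)$ with $H(U_1)=m^{-1/2}$, and $\alpha=\arg(U_1-U_2)$. Moreover
\[
 H[U_1,U_2](U_1-U_2)=m^{-1/2}-1=\frac{1-m}{\sqrt m\,(1+\sqrt m)},
\]
which has argument $O(\eta^2)$. So in both cases
\[
 \alpha=\tfrac12D(t_1)+O(\eta^2)=O(\eta).
\]
The ray therefore stays in $\Sigma$, and the step is defined. On the new arc $\arg z=v-2\arg U=O(\eta)$, which gives the first inequality in \eqref{Eq:Kite} and fixes $A$.

For $x\le1/(A+1)$, the first inequality in \eqref{Eq:Kite} implies the second. By \eqref{Eq:Sector}, the remaining points $z=\Phi(U(t))$ have $t$ bounded. Put $u=H(U(t))$. By \eqref{Eq:Divided},
\[
 |u-1|=(t-1)(1+O(\eta)),\qquad \arg(u-1)=\tfrac12\big(D(t_1)-D(t)\big)+O(\eta^2).
\]
Since $1-z=(u-1)(u+1)/u^2$, it follows that
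\begin{equation}\label{Eq:NewAngle}
 \arg(1-z)=\Big(1+\frac{t-1}{t+1}-\frac{2(t-1)}t\Big)\arg(u-1)+O(\eta^2)=\frac{D(t_1)-D(t)}{t(t+1)}+O(\eta^2).
\end{equation}

For $0\le s\le t$ we have $k_s\ge\frac{s+1}{t+1}k_t$. This has two consequences. First, $k_t\le(t+1)k_0$, so by \eqref{Eq:Beurling} the second term of \eqref{Eq:Cone} contributes only $O(\eta^2)$ to $D$. Second,
\[
 \|k_s-k_t\|_{L^1}\le\frac{2(t-s)}{t+1}.
\]
Thus $\|k_{t_1}-k_t\|_{L^1}/(t(t+1))$ is at most $2/(t+1)^2\le\frac12$ if $t\ge t_1$, and at most $\frac{M-1}{M+1}$ if $1\le t\le t_1$. Now \eqref{Eq:NewAngle} yields
\[
 |\arg(1-z)|\le\frac M{M+1}\,\eta+C\eta^2\le\arctan\eta
\]
for small $\eta$. This is the second inequality in \eqref{Eq:Kite}.
\end{proof}

To iterate, let $w_1,\dots,w_N$ be the finite endpoints of the appended arcs. For the zipper these are the even-numbered data points. Let $e_0$ be the first computed arc, which is a ray ending at $w_1$. Let $e_k=[w_k,w_{k+1}]$ for $1\le k<N$, and let $e_N=\{tw_N:t\ge1\}$. Write $\ell_k$ for the length of $e_k$, so that $\ell_0=\ell_N=\infty$.

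\begin{definition}
The data are \emph{$(\delta,M)$-regular} if there are arguments $\vartheta_k$ of the directions of the $e_k$, and arguments $\Theta(i,k)$ of $w_k-w_i$ for $1\le i<k\le N$, such that $\Theta(k,k+1)=\vartheta_k$ and the following hold.
\begin{enumerate}[(R1)]
\item $|\Theta(i,k)-\vartheta_l|\le\delta\,(1+|w_k-w_i|/\ell_l)^{1/4}$ for $l=i-1$ and for $l=k$.
\item $|\Theta(i,k)-\Theta(i+1,k)|\le1$ whenever $i+1<k$.
\item For the zipper, the middle point $m$ of the step starting at $w_k$ has $\arg(m-w_k)$ within $\delta$ of $\vartheta_k$. If $k<N$, the same holds for $\arg(w_{k+1}-m)$, and $|m-w_k|\ge\ell_k/M$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Lemma:Induction}
Let $\eta$ be small in terms of $M$, and let the data be $(\eta^3,M)$-regular. Then all steps are defined. The arc from $w_k$ to $w_{k+1}$ lies in the copy of the kite \eqref{Eq:Kite} over $e_k$. The closing arc lies in the cone with vertex $w_N$, axis $e_N$ and half-angle $5\eta$.
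\end{lemma}

\begin{proof}
Suppose the curve $\sigma$ has been built up to $w_k$, with each finite arc in its kite. We estimate $\arg(w_k-z)$ along $\sigma$.

Consider the arc over $e_{i-1}$, where $i<k$. By (R1),
\begin{equation}\label{Eq:Dichotomy}
 \text{either}\quad|w_k-w_i|\ge\eta^{-2}\ell_{i-1}\quad\text{or}\quad|\Theta(i,k)-\vartheta_{i-1}|\le\eta^2 .
\end{equation}
In both cases every $p\in e_{i-1}$ satisfies $|w_k-p|\ge|w_i-p|$ and $|w_k-p|\ge\frac12|w_k-w_i|$, and $\arg(w_k-p)$ is within $2\eta^2$ of $\Theta(i,k)$. A point $z$ of the arc lies within $\eta|w_i-p|$ of its projection $p$ to $e_{i-1}$. Hence $|w_k-z|\ge\frac14|w_k-w_i|$, and along the arc a branch of $\arg(w_k-z)$ stays within $\eta+3\eta^2$ of $\Theta(i,k)$.

On the arc over $e_{k-1}$, a branch stays within $\eta$ of $\vartheta_{k-1}$. Also $|\vartheta_{k-1}-\vartheta_k|\le2\eta^3$, by (R1) with the longer of these two edges as $e_l$. By (R2) all these branches agree at the vertices, so they form one bounded continuous branch on $\sigma$.

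If $k<N$, apply the similarity taking $w_k,w_{k+1}$ to $0,1$. Then (R1) with $l=k$ gives \eqref{Eq:Cone}, and Lemma \ref{Lemma:Step} continues the induction.

If $k=N$, move $e_N$ to the positive real axis. Since $\ell_N=\infty$, we get $|b|\le2\eta$ on all of $\sigma$. In the notation of the previous proof, $|v|\le2\eta$ throughout $W$. The closing arc is the image of a ray $\arg U=\text{const}$. For the slit algorithm the constant is $0$, and for the zipper (R3) gives $|2\arg U|\le3\eta$. Thus $|\arg\Phi|\le5\eta$ on this ray.
\end{proof}

\begin{theorem}\label{Thm:Mapping}
Fix a Jordan curve $\Gamma\subset\nC$ and a point $z_0\in\Gamma$.
\begin{enumerate}[$(i)$]
\item If $\Gamma$ is $C^1$, the slit algorithm converges along every sequence of data with mesh tending to zero.
\item For every $M$ there is $K>1$, depending only on $M$, such that if $\Gamma$ is $K$-flat, then the slit and zipper algorithms converge along every sequence of $M$-even data with mesh tending to zero.
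\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to show that Lemma \ref{Lemma:Induction} applies, with one fixed $\eta$, to all sufficiently fine data. Indeed, a kite with a vertex in a fixed bounded set has diameter $\ell_k\to0$. For the other arcs, fix a vertex $w_i$ in a given compact subarc. By (R1), as in \eqref{Eq:Dichotomy}, the distance from $w_i$ to the kite or cone over $e_k$ is at least half its distance to the nearer endpoint of $e_k$. So arcs with endpoints near $\infty$ stay near $\infty$, and all arcs have small diameter in the original coordinate.

In both parts we parametrize the inverted curve by a map $\Psi$ on $\nR$, and write $w_k=\Psi(x_k)$. For $I=[x,y]$ let
\[
 L(I)=L(x,y)=\log\frac{\Psi(y)-\Psi(x)}{y-x}
\]
be a continuous branch, and take $\Theta(i,k)=\Imag L(x_i,x_k)$. Put $\delta=\eta^3$.

\medskip
$(i)$ Start from a regular $C^1$ parametrization of $\Gamma$ by $s\in[0,2\pi]$, beginning at $z_0$, and substitute $x=-\cot(s/2)$. Then $\Psi'$ is continuous and nonzero, and it has the same nonzero limit at $\pm\infty$. Hence $L$ extends continuously to the closed triangle $-\infty\le x\le y\le\infty$. It takes a single value $L_\infty$ on the two sides where $x=-\infty$ or $y=\infty$. The directions $\vartheta_0=\arg(-w_1)$ and $\vartheta_N=\arg w_N$ tend to $\Imag L_\infty$ as the mesh tends to zero.

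Condition (R2) follows from uniform continuity. In (R1), the chord and the edge share a vertex. If this vertex is far enough out, both angles are within $\delta/2$ of $\Imag L_\infty$. Otherwise $\ell_l\to0$, and there are two possibilities. If $x_k-x_i$ is smaller than a suitable constant, uniform continuity gives (R1). If not, the right side of (R1) tends to infinity while the left side stays bounded.

\medskip
$(ii)$ We may assume $K\le2$. Composing with M\"obius maps gives a quasiconformal map $\Psi:\nC\to\nC$ that takes $\nR$ to the inverted curve and is $K$-quasiconformal off a compact set $E\subset\nC\setminus\nR$. By local quasisymmetry, the preimages on the unit circle of fine $M$-even data are even, with a constant depending only on $M$. Transfer this to the line. We obtain $M'=M'(M)$ such that adjacent gaps between the real preimages differ by a factor of at most $M'$. The first gap, the last gap, and the moduli of the first and last preimages are also within a factor $M'$ of one another. Enlarging $M'$, the same holds for the points $x_k$. We choose $\eta$ for the constant $4M'$.

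Call two bounded intervals \emph{neighbors} if they meet and their lengths differ by a factor of at most $2M'$. Given $\epsilon>0$, we claim that if $K$ is close enough to $1$, then
\begin{equation}\label{Eq:Neighbors}
 |L(I)-L(J)|\le\epsilon
\end{equation}
for all neighbors $I,J$, except when $I$ lies in a certain compact family $\mathcal K$ of intervals. To see this, rescale $\Psi$ by affine maps so that $I$ becomes $[0,1]$ and $0,1$ are fixed. As $I$ leaves every compact family, the rescaled copy of $E$ shrinks to a point or escapes to infinity, along a subsequence. Every limit of the rescaled maps is therefore $K$-quasiconformal. Such maps, when they fix $0$ and $1$, tend locally uniformly to the identity as $K\to1$ \cite[Ch.~II]{LV}. This proves the claim, with $K$ depending only on $\epsilon$ and $M'$.

Let $I=[x_l,x_{l+1}]$ and $J=[x_i,x_k]$ be as in (R1), with $\ell_l<\infty$. They share an endpoint, and $|J|\ge|I|/M'$. Repeated doubling joins $I$ to $J$ by a chain of $n\le2+\log_2(1+|J|/|I|)$ neighbors. Only boundedly many of these lie in $\mathcal K$, and each of those changes $L$ by a bounded amount. As the mesh tends to zero, $I$ leaves every compact family, so the chain can meet $\mathcal K$ only when $n$ is large. Thus for fine data
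\[
 |L(I)-L(J)|\le2\epsilon n .
\]
The real part of this inequality gives $n\le C\log(2+|w_k-w_i|/\ell_l)$. The imaginary part then gives (R1), once $\epsilon$ is small in terms of $\delta$.

For $l=0$, note that the intervals $[x_1,x_k]$, the interval $[x_1,0]$ and the first gap all have lengths comparable to $|x_1|$, which is large. By \eqref{Eq:Neighbors}, the corresponding chords have directions within $C\epsilon$ of one another. The direction $\vartheta_0$ is that of the first gap for the zipper, and is $\Imag L(x_1,0)+o(1)$ for the slit algorithm. This gives (R1) for $l=0$. The same argument at the other end gives (R1) for $l=N$, and (R3) for the closing step.

For the other steps, (R3) with constant $4M'$ follows directly from \eqref{Eq:Neighbors}. So does (R2), unless $[x_i,x_k]\in\mathcal K$, in which case it follows from the continuity of $L$.
\end{proof}

\section{A stability theorem for weldings}\label{Sec:Stability}

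In this section $\gamma$ is a H\"older slit, with $F$, $\varphi$ and $[x_*,y_*]$ as in \S\ref{Sec:Slits}. For a measure $\sigma$ on $\nR$ and a function $u$ holomorphic on $\nH$, put
\[
 E_\delta(\sigma)=\int_0^\delta\!\!\int_\nR\sigma([x-s,x+s])^2\,dx\,\frac{ds}{s^2},\qquad
 V_\delta u(x)=\int_0^\delta|u'(x+is)|\,ds .
\]
When $V_1u(x)<\infty$, we write $u(x)$ for the vertical limit. Let $Q=[-3,3]\times(0,2)$. Part $(i)$ of the next lemma is a form of Beurling's theorem on radial limits.

\begin{lemma}\label{Lemma:Energy}
Let $\sigma$ be a non-atomic measure on $[-1,1]$ of mass at most $1$.
\begin{enumerate}[$(i)$]
\item For $\delta\le1$, we have $\int V_\delta u\,d\sigma\le C\|u'\|_{L^2(Q)}E_{2\delta}(\sigma)^{1/2}$.
\item If $\sigma(B)\le M|B|^\theta$ for all intervals $B$, then $E_\delta(\sigma)\le C_\theta\min\{M\delta^\theta,\log(2+M)\}$ for $\delta\le4$.
\item If the intervals $I$ do not overlap and $\nu_I$ is a non-atomic probability measure on $I$, then
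\[
 E_\delta\Big(\sum_I\sigma(I)\nu_I\Big)\le8E_{2\delta}(\sigma)+4\sum_I\sigma(I)^2E_\delta(\nu_I).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The mean value inequality on the disks $B(x+is,s/2)$ gives
\[
 V_\delta u(x)\le C\iint_{|a-x|\le b\le2\delta}\frac{|u'(a+ib)|}b\,da\,db .
\]
Integrating in $\sigma$ and applying Cauchy--Schwarz proves $(i)$. For $(ii)$, the inner integral in $E_\delta$ is at most $2s\min\{1,M(2s)^\theta\}$.

For $(iii)$, let $B=[x-s,x+s]$. The intervals of length at most $s$ that meet $B$ lie in $2B$. At most three of the longer ones meet $B$ in more than a point. So the square of the mass of $B$ is at most $4\sigma(2B)^2+4\sum\sigma(I)^2\nu_I(B)^2$, and we integrate.
\end{proof}

\begin{lemma}\label{Lemma:Limit}
Let $g_n$ be conformal on $\nH$ with $|g_n(z)-z|\le1$, and let $g_n\to G$ locally uniformly. Let $\psi_n:[x_*,0]\to[0,y_*]$ be homeomorphisms converging uniformly to $\varphi$. Let $\mu_n$ be measures of mass at most $1$ on $[x_*,0]$ converging weakly to $\mu$, where $\mu(B)\le C|B|^\theta$ for some $\theta>0$. Suppose that $g_n=g_n\circ\psi_n$ holds $\mu_n$-a.e., and that
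\begin{equation}\label{Eq:Tight}
 \lim_{\delta\to0}\limsup_{n\to\infty}\big(E_\delta(\mu_n)+E_\delta((\psi_n)_*\mu_n)\big)=0 .
\end{equation}
Then for $\mu$-a.e.\ $x$, both $V_1G(x)$ and $V_1G(\varphi(x))$ are finite, and $G(x)=G(\varphi(x))$.
\end{lemma}

\begin{proof}
The norms $\|g_n'\|_{L^2(Q)}$ and $\|G'\|_{L^2(Q)}$ are bounded, since their squares are areas of bounded sets. As $\varphi^{-1}$ is H\"older, $\varphi_*\mu$ also satisfies a power bound. Finiteness therefore follows from Lemma \ref{Lemma:Energy}$(i)$ and $(ii)$. Part $(i)$ also gives
\[
 \int|g_n(x+i\delta)-g_n(\psi_n(x)+i\delta)|\,d\mu_n\le CE_{2\delta}(\mu_n)^{1/2}+CE_{2\delta}((\psi_n)_*\mu_n)^{1/2}.
\]
Let $n\to\infty$, then let $\delta\to0$ and use Fatou's lemma.
\end{proof}

The next lemma adapts the argument of \cite{JS} to a function that is not known to be continuous.

\begin{lemma}\label{Lemma:Rigid}
Let $G$ be a locally uniform limit on $\nC\setminus[x_*,y_*]$ of slit maps for the interval $[x_*,y_*]$. If $G=G\circ\varphi$ Lebesgue-a.e.\ on $[x_*,0]$, then $G=F$.
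\end{lemma}

\begin{proof}
Let $Z$ be the Borel set of $x\in[x_*,0]$ at which the conclusion of Lemma \ref{Lemma:Limit} fails. We first show that $Z$ has Hausdorff dimension zero. If not, Frostman's lemma \cite[Thm.~8.8]{Mattila} gives a probability measure $\mu$ on $Z$ with $\mu(B)\le C|B|^\theta$.

Cut $[x_*,0]$ into $n$ equal intervals $I$. Let $\nu_I$ be normalized length on $I$, and put $\mu_n=\sum\mu(I)\nu_I$. By Lemma \ref{Lemma:Energy}$(ii)$ and the H\"older continuity of $\varphi^{-1}$, both $E_4(\nu_I)$ and $E_4(\varphi_*\nu_I)$ are $O(\log n)$. Since $\sum\mu(I)^2\log n\le Cn^{-\theta}\log n\to0$, Lemma \ref{Lemma:Energy}$(iii)$ gives \eqref{Eq:Tight} with $\psi_n=\varphi$. Lemma \ref{Lemma:Limit} with $g_n=G$ now says $\mu(Z)=0$, a contradiction. As $F$ is H\"older, $F(Z)$ also has dimension zero.

For a dyadic interval $I\subset[-2,2]$ with $|I|\le1$, put
\[
 Q_I=I\times[0,|I|],\quad T_I=I\times[|I|/2,|I|],\quad d_G(I)=|I|\max_{T_I}|G'|,\quad s(I)=\diam F(Q_I),
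\]
and define $d_F(I)$ in the same way. By Koebe distortion, $d_G(I)^2$ is at most a constant times the area of $G(T_I)$. So $\sum_{|I|=2^{-k}}d_G(I)^2\le C$. The sets $F(T_I)$ with $|I|=2^{-k}$ lie within a power of $2^{-k}$ of $F([-2,2])$. The Minkowski bound of \S\ref{Sec:Quoted} therefore gives $\sum_{|I|=2^{-k}}d_F(I)^2\le C2^{-ck}$ for some $c>0$. Moreover
\[
 s(I)\le C\sum_{l\ge k}\max\{d_F(J):J\subset I,\ |J|=2^{-l}\}.
\]
By Minkowski's inequality $\sum_{|I|=2^{-k}}s(I)^2\le C2^{-ck}$, and hence $\sum_Is(I)d_G(I)<\infty$.

Let $T=G\circ F^{-1}$ on $\nH\setminus\gamma$. Its derivative is square integrable on bounded sets. For almost every horizontal or vertical line $\ell$, three things hold: $\ell$ misses $F(Z)$, the function $T'$ is locally integrable on $\ell$, and
\begin{equation}\label{Eq:Shadows}
 \sum_{I:\,F(Q_I)\cap\ell\ne\emptyset}d_G(I)<\infty .
\end{equation}
On such a line we can define $T$ at points of $\gamma$ as well, because $G$ takes the same value at both preimages.

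Let $\omega(I)$ be the part of the sum \eqref{Eq:Shadows} over the subintervals of $I$, including $I$. If $z\in Q_I$ and $F(z)\in\ell$, then the vertical segment from $z$ to the top of $Q_I$ is covered by sets $T_J$ with $J\subset I$ and $z\in Q_J$. So $T$ oscillates by at most $4\omega(I)$ on $F(Q_I)\cap\ell\cap\nH$. The compact sets $F(Q_I)$ with $|I|=2^{-k}$ cover a neighborhood of $\gamma$ in $\overline\nH$, and $\sum_{|I|=2^{-k}}\omega(I)\to0$. It follows that $T$ is continuous on $\ell\cap\nH$ and that $T(\ell\cap\gamma)$ has zero length.

For a segment $[p,q]\subset\ell\cap\nH$, the length of $T([p,q])$ is therefore at most $\int_{[p,q]\setminus\gamma}|T'|$. This bounds $|T(p)-T(q)|$, so $T$ is absolutely continuous on almost every line. Since $\gamma$ has zero area, $T\in W^{1,2}_{\mathrm{loc}}(\nH)$ and $\bar\partial T=0$ almost everywhere. By Weyl's lemma $T$ is holomorphic on $\nH$.

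Finally, $T$ is real on $\nR$ away from the base of $\gamma$, and $T(z)-z$ is bounded and vanishes at infinity. By reflection and Liouville's theorem, $T$ is the identity.
\end{proof}

\begin{definition}
A welding $\psi$ \emph{joins an interval $I$ at cost $R\ge1$} if there is a probability measure $\nu$ on $I$ such that $\nu$ and $\psi_*\nu$ both have densities bounded by $e^R$.
\end{definition}

If $\psi$ joins $I$ at cost $R$, it joins every larger interval at the same cost.

\begin{theorem}\label{Thm:Stability}
Let $g_n$ be slit maps whose weldings $\varphi_n:[x_*,0]\to[0,y_*]$ converge uniformly to $\varphi$. Suppose that for each $n$ there are non-overlapping intervals $I\subset[x_*,0]$ such that $\varphi_n(I)=\varphi(I)$ and $\varphi_n$ joins $I$ at cost $R(I)$. If
\begin{equation}\label{Eq:Criterion}
 \sum_I|I|\to|x_*|\qquad\text{and}\qquad\max_I|I|\,R(I)\to0,
\end{equation}
then $g_n\to F$ uniformly on $\overline\nH$.
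\end{theorem}

\begin{proof}
Let $\mu$ be Lebesgue measure on $[x_*,0]$. Put $\mu_n=\sum|I|\nu_I$, where $\nu_I$ realizes the cost $R(I)$. Then $\mu_n\to\mu$ weakly. Applying Lemma \ref{Lemma:Energy}$(ii)$ and $(iii)$ to $\mu$ and to $\varphi_*\mu$, we find for some $\theta>0$ and all $\delta\le2$ that
\begin{equation}\label{Eq:EnergyBound}
 E_\delta(\mu_n)+E_\delta((\varphi_n)_*\mu_n)\le C\delta^\theta+C\sum_I|I|^2R(I).
\end{equation}
The last sum tends to zero. The maps $g_n$ form a normal family by \eqref{Eq:Herglotz}, and Lemmas \ref{Lemma:Limit} and \ref{Lemma:Rigid} show that each subsequential limit is $F$. So $g_n\to F$ locally uniformly on $\nC\setminus[x_*,y_*]$.

Next let $u_n=g_n-F$. We claim that $\|u_n'\|_{L^2(\nH)}\to0$. Substitute $z=c+\frac14(\zeta+1/\zeta)$, where $c$ is the midpoint of $[x_*,y_*]$. Each slit map becomes $c+\frac14\zeta+\sum_{k\ge1}\beta_k\zeta^{-k}$. The area theorem gives $\sum k|\beta_k|^2\le\frac1{16}$, with equality for $F$ because $\gamma$ has zero area. Convergence of each coefficient therefore implies convergence in this norm, which is the claim.

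Extend $\varphi_n$ to a decreasing involution $\psi_n$ of $\nR$, with slope $-1$ outside $[x_*,y_*]$. Fix $0<\delta\le1$. Every open interval $B$ contains points $p_n$ such that
\begin{equation}\label{Eq:Sides}
 u_n\to0\ \text{ uniformly on the vertical segments of height $\delta$ over $p_n$ and $\psi_n(p_n)$.}
\end{equation}
This is clear if $B$ contains a point outside $[x_*,y_*]$. If $B$ meets $(x_*,0)$, then $\liminf\mu_n(B)>0$, while Lemma \ref{Lemma:Energy}$(i)$ and \eqref{Eq:EnergyBound} give
\[
 \int\big(V_\delta u_n(x)+V_\delta u_n(\varphi_n(x))\big)\,d\mu_n(x)\to0 .
\]
Since $u_n\to0$ uniformly at height $\delta$, suitable points exist. If $B\subset(0,y_*)$, apply this case to a smaller interval inside $\varphi^{-1}(B)$ and take images under $\varphi_n$.

Now fix $t\in[x_*,y_*]$ and $\epsilon>0$. Choose $p_n\in(t-\delta,t-\delta/2)$ and $q_n\in(t+\delta/2,t+\delta)$ satisfying \eqref{Eq:Sides}, and put
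\[
 U_n=\big((p_n,q_n)\cup\psi_n((p_n,q_n))\big)\times[0,\delta).
\]
If $\delta$ is small and $n$ is large, then $F$ is within $\epsilon$ of $F(t)$ on $\overline{U_n}$. For large $n$, the map $g_n$ therefore sends the vertical sides and tops of $U_n$ into the closed disk $\Delta$ of radius $2\epsilon$ about $F(t)$.

The map $g_n:\overline\nH\to\overline\nH$ is the quotient map that identifies $x$ with $\varphi_n(x)$, and $U_n$ is a union of its fibers. So $g_n(U_n)$ is bounded and relatively open, with relative boundary contained in $\Delta$. Since $\overline\nH\setminus\Delta$ is connected and unbounded, $g_n(U_n)\subset\Delta$. Thus $|u_n|\le3\epsilon$ on a fixed neighborhood of $t$ for all large $n$. Compactness of $[x_*,y_*]$ and the maximum principle finish the proof.
\end{proof}

\section{The slit algorithm for conformal welding}\label{Sec:Welding}

We return to the notation of \S\ref{Sec:Slits}. The first lemma bounds the cost of a cell by the ratio of its step. The second shows that large ratios are rare. Neither uses any regularity of the slit.

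\begin{lemma}\label{Lemma:Cost}
The computed welding joins $I_j$ at cost $5r_j\lambda_j$, where $\lambda_j=\log(2/\min(a_j,b_j))$.
\end{lemma}

\begin{proof}
Drop the index $j$, and put $\ell=\min(a,b)$, $\alpha=Y/S$ and $\beta=X/S$. Use the coordinate $u=f_{j-1}(x)-\xi\in(-X,Y)$. The step welds two points exactly when \eqref{Eq:Slit} has the same modulus at both. Equivalently, they give the same value to
\[
 P(u)=\alpha\log\frac Y{Y-u}+\beta\log\frac X{X+u}.
\]
This function increases from $0$ to $\infty$ as $u$ moves from $0$ to either endpoint.

For $u<0$, let $d=X+u$ be the distance to the left endpoint. Since $\alpha\log(1/\alpha)\le1$ and $X\le1$,
\[
 \beta\log(X/d)-1\le P(u)\le\log(1/d),\qquad |P'(u)|=\frac{|u|}{d(Y-u)}\le\frac1d .
\]
The symmetric bounds hold for $u>0$. On each side, take the probability measure under which $P$ is uniform on $[\lambda,2\lambda]$. The step welds one of these measures to the other.

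On their supports $d\le e^{-\lambda}=\ell/2$. Also $1/d\le e^{(2\lambda+1)r}/\ell\le e^{4\lambda r}$, because $\alpha,\beta\ge1/r$, $X,Y\ge\ell$ and $\lambda\ge1$. Hence both densities are at most $e^{4\lambda r}$.

Now pull back by $f_{j-1}$. By \eqref{Eq:Convex}, the supports land in the outer halves of $I_j$ and $J_j$, and there $f_{j-1}'\le2/\ell=e^\lambda$. The resulting densities are at most $e^{5\lambda r}$.
\end{proof}

Call cell $j$ \emph{left-short} if $X_j\le Y_j$, and \emph{left-bad} if in addition
\[
 r_ja_j\ge\frac1{\log^2(1/a_j)} .
\]
Define \emph{right-short} and \emph{right-bad} symmetrically, with $b_j$ in place of $a_j$.

\begin{lemma}[Balance on average]\label{Lemma:Rare}
The sum of $a_j$ over the left-bad cells tends to zero as $\max a_j\to0$. The same holds for the sum of $b_j$ over the right-bad cells as $\max b_j\to0$.
\end{lemma}

\begin{proof}
By symmetry we treat the left side. Let $\Lambda$ be a large power of $2$, and let $\mathcal B$ be the set of left-bad cells with $e^{-2\Lambda}<a_j\le e^{-\Lambda}$. We show that
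\begin{equation}\label{Eq:Class}
 \sum_{j\in\mathcal B}a_j\le\frac{C\log\Lambda}\Lambda .
\end{equation}
Summing over the powers of $2$ with $e^{-2\Lambda}<\max a_j$ then proves the lemma. Note that $r_ja_j\ge1/(4\Lambda^2)$ for $j\in\mathcal B$.

Suppose first that $j\in\mathcal B$ is stretched, in the sense that $X_j\ge\Lambda^2a_j$. Then
\[
 X_jY_j\ge\tfrac12r_jX_j^2\ge\tfrac18\Lambda^2a_j .
\]
By the time budget in \eqref{Eq:Budget}, the stretched cells have total length at most $8/\Lambda^2$. Let $\mathcal B'$ consist of the remaining cells of $\mathcal B$, and let $m$ be their total length. We may assume that $m\ge1/\Lambda$.

We now estimate how much step $i\in\mathcal B'$ stretches a later cell $j$. At distance $p$ to the left of its left endpoint, the map of step $i$ has derivative
\[
 (1+X_i/p)(1+S_i/p)^{-1/r_i},
\]
which decreases in $p$. Put $d_{ij}=x_i-x_j$ and $t=a_i/d_{ij}$. By \eqref{Eq:Convex}, the point $f_{i-1}(x_j)$ lies at distance $p\le X_i/t$. Suppose that
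\begin{equation}\label{Eq:Range}
 e^{-\Lambda}\le d_{ij}\le d_0:=\frac1{80\Lambda^2}.
\end{equation}
Then $t\le1$ and $r_it\ge20$. So the logarithm of the derivative at $f_{i-1}(x_j)$ is at least
\[
 \log(1+t)-\frac{\log(1+r_it)}{r_i}\ge t\Big(\log2-\frac{\log21}{20}\Big)\ge\frac t2 .
\]

All other steps have derivative at least $1$. For $j\in\mathcal B'$, \eqref{Eq:Convex} gives $f_{j-1}'(x_j)\le X_j/a_j<\Lambda^2$. By the chain rule, the sum of $a_i/d_{ij}$ over earlier $i\in\mathcal B'$ satisfying \eqref{Eq:Range} is therefore at most $4\log\Lambda$. Multiplying by $a_j$ and summing gives
\begin{equation}\label{Eq:Upper}
 \sum\frac{a_ia_j}{d_{ij}}\le4m\log\Lambda,
\end{equation}
where the sum is over the pairs $i<j$ in $\mathcal B'$ that satisfy \eqref{Eq:Range}.

For a lower bound, let $e^{-\Lambda/2}\le d\le d_0$, and cover $[x_*,0]$ by at most $2/d$ intervals of length $d$. By Cauchy--Schwarz, the sum of $a_ia_j$ over all ordered pairs in $\mathcal B'$ with $|x_i-x_j|\le d$ is at least $dm^2/2$. The pairs with $|x_i-x_j|<e^{-\Lambda}$, including those with $i=j$, contribute at most $3e^{-\Lambda}m$. Hence for large $\Lambda$,
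\[
 \sum_{i<j,\ e^{-\Lambda}\le d_{ij}\le d}a_ia_j\ge\frac{dm^2}8 .
\]
Multiply by $d^{-2}$ and integrate over $d\in[e^{-\Lambda/2},d_0]$. This shows that the left side of \eqref{Eq:Upper} is at least $m^2\Lambda/32$. Thus $m\le128(\log\Lambda)/\Lambda$, which proves \eqref{Eq:Class}.
\end{proof}

\begin{theorem}\label{Thm:Welding}
Let $\gamma$ be a H\"older slit, and take a sequence of partitions of $[x_*,0]$ with mesh tending to zero. Suppose that either
\begin{enumerate}[$(i)$]
\item $\varphi$ or $\varphi^{-1}$ is absolutely continuous, or
\item the partitions are $M$-even for some fixed $M$.
\end{enumerate}
Then the maps computed by the welding algorithm converge to $F$ uniformly on $\overline\nH$.
\end{theorem}

\begin{proof}
The computed weldings are monotone and agree with $\varphi$ on the partition, so they converge to $\varphi$ uniformly. It remains to find intervals satisfying \eqref{Eq:Criterion}. Write $R_j=5r_j\lambda_j$ for the cost from Lemma \ref{Lemma:Cost}. By \S\ref{Sec:Quoted}, $\lambda_j\asymp\log(1/a_j)\asymp\log(1/b_j)$. So a left-short cell that is not left-bad satisfies
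\begin{equation}\label{Eq:Good}
 a_jR_j\le\frac C{\log(1/a_j)} .
\end{equation}
A right-short cell that is not right-bad satisfies the same bound with $b_j$ in place of $a_j$.

\medskip
$(i)$ Reflecting in the imaginary axis if necessary, we may assume that $\varphi^{-1}$ is absolutely continuous. Discard the left-bad cells, the right-bad cells, and the cells with $a_j>b_j\sqrt{\log(1/b_j)}$. The first kind have $\sum a_j\to0$ by Lemma \ref{Lemma:Rare}. The second kind have $\sum b_j\to0$ by the same lemma, and the third kind have $\sum b_j\to0$ because $\sum a_j\le1$. By absolute continuity, $\sum a_j\to0$ for these two kinds as well.

Each remaining cell satisfies $a_jR_j\le C/\sqrt{\log(1/a_j)}$, by \eqref{Eq:Good} or its mirror image. So \eqref{Eq:Criterion} holds.

\medskip
$(ii)$ Group the cells into pairs $I=I_j\cup I_{j+1}$ with $j$ odd, dropping the last cell if $N$ is odd. Discard the pairs containing a left-bad cell. By Lemma \ref{Lemma:Rare} and evenness, their total length tends to zero. If a remaining pair contains a left-short cell, then \eqref{Eq:Good} shows that it is joined at a cost $R$ with $|I|R\le C/\log(1/|I|)$.

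Suppose instead that both cells are right-short. We claim that
\begin{equation}\label{Eq:Alternate}
 \min(r_j,r_{j+1})\le C\log(1/|I|).
\end{equation}
Let $p$ and $q$ be the lengths of $f_{j-1}(I_{j+1})$ and $f_{j-1}(J_{j+1})$. By \eqref{Eq:Convex} and evenness, $p\le MX_j$ and $q\ge b_{j+1}$. Since $Y_j/S_j=1/r_j$ and $S_j\le1$, formula \eqref{Eq:Slit} gives
\[
 X_{j+1}\le p+S_j\le(M+1)S_j,\qquad
 Y_{j+1}=q^{1/r_j}(q+S_j)^{1-1/r_j}\ge S_j\,b_{j+1}^{1/r_j}.
\]
If $r_j\le\log(1/b_{j+1})$, then \eqref{Eq:Alternate} holds. Otherwise $Y_{j+1}\ge S_j/e$, and so
\[
 r_{j+1}=1+\frac{X_{j+1}}{Y_{j+1}}\le1+e(M+1).
\]
This proves \eqref{Eq:Alternate}. By Lemma \ref{Lemma:Cost}, the pair is joined at a cost $R\le C\log^2(1/|I|)$, and again \eqref{Eq:Criterion} holds.

In both cases Theorem \ref{Thm:Stability} completes the proof.
\end{proof}

\begin{remark}
We close with the limits of these results. Theorem \ref{Thm:Mapping} does not cover curves with sharp corners or quasicircles with large $K$. For the zipper it needs the spacing condition, since the contraction factor in Lemma \ref{Lemma:Step} tends to $1$ as $M\to\infty$. Theorem \ref{Thm:Welding} concerns bounded slits, and it makes no claim when both of its hypotheses fail. We have not established rates of convergence in either theorem.
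\end{remark}

\end{document}
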